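\documentclass[11pt]{amsart}

\usepackage{amsthm, amsfonts, amssymb, tikz}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\leg}{\Lambda}
\newcommand{\dfn}[1]{\textbf{#1}}
\DeclareMathOperator{\tb}{tb}

\newcommand{\col}[2]{\foreach \ya/\yb in {#2}
  {\draw (#1,-\ya) .. controls +(0.5,0) and +(-0.5,0) .. (#1+1,-\yb);}}
\newcommand{\front}[1]{\;\begin{tikzpicture}[x=5mm,y=3mm,baseline=-8.5mm]#1\end{tikzpicture}\;}
\newcommand{\capS}{\col{0}{1.5/1,1.5/2,3.5/3,3.5/4}}
\newcommand{\capN}{\col{-1}{2.5/1,2.5/4}\col{0}{1/1,4/4,2.5/2,2.5/3}}
\newcommand{\xtop}[1]{\col{#1}{1/2,2/1,3/3,4/4}}
\newcommand{\xmid}[1]{\col{#1}{1/1,2/3,3/2,4/4}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Fillings of $4$-Plats and the Slice-Bennequin Inequality]{Fillings of Legendrian $4$-Plat Knots and the Slice-Bennequin Inequality}
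\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lipman and Sabloff's criterion for a Legendrian $4$-plat knot to bound an exact orientable Lagrangian surface. The only obstruction used is the slice-Bennequin inequality, and the proof shows that such a knot is fillable exactly when $\tb = 2g_4-1$.
\end{abstract}


\maketitle

\section{Introduction}
\label{sec:intro}

Smooth topology constrains a Legendrian knot $\leg$ in the standard contact $\rr^3$ through Rudolph's slice-Bennequin inequality $\tb(\leg) \leq 2g_4(\leg)-1$, where $g_4$ is the smooth slice genus \cite{rudolph}. Call $\leg$ \dfn{sharp} if equality holds, and \dfn{fillable} if it bounds an exact orientable Lagrangian surface. Chantraine showed that fillable knots are sharp \cite{chantraine}, which suggests a question:

\begin{quote}
In which families of Legendrian knots does sharpness alone decide fillability?
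\end{quote}

Lipman and Sabloff determined the fillable Legendrian $4$-plat knots in terms of the bands of their fronts, whose definition is recalled in Section~\ref{sec:plats}. Their result \cite[Theorem 1.1]{ls} is the equivalence of (1) and (3) below. We obtain a much shorter proof by passing through (2).

\begin{thm} \label{thm:main}
For a Legendrian $4$-plat knot $\leg$, the following are equivalent:
\begin{enumerate}
\item $\leg$ is fillable.
\item $\leg$ is sharp.
\item No internal band of $\leg$ has fewer than two crossings, and no negative band has more than two.
\end{enumerate}
\end{thm}

Condition (2) also gives a converse to the positivity statement of \cite[Corollary 1.2]{ls}.

\begin{cor} \label{cor:pos}
A Legendrian $4$-plat knot is fillable if and only if it is a $\tb$-maximal representative of a positive knot type.
\end{cor}

In \cite{ls}, the necessity of (3) is proved using normal rulings, linearized Legendrian contact homology, its fundamental class, and the Seidel isomorphism. Three kinds of negative band are excluded separately, two of them after a global study of signs. None of this is needed here. Sharpness, unlike the Legendrian isotopy class, is plainly preserved by flypes, so we may make each band into a single twist region. One saddle move then removes a negative band with $k$ crossings, raising $\tb$ by $k-1$ at a cost of $1$ in Euler characteristic. Hence $k \leq 2$. For sufficiency, we replace the case-by-case induction of \cite{ls}, which calls on the fillability of positive links, by one pass across the front.

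Several ingredients come from earlier work. The use of flypes to normalize a $4$-plat is classical; see \cite{kl}. Estimating slice genus by removing negative crossings with saddles goes back to Rudolph \cite{rudolph}. Ng remarked, for fronts with all side crossings on one side, that an internal band with one crossing prevents $\tb$ from being maximal \cite[Section 2]{ng}; Lemma~\ref{lem:single} proves this remark. Our way of deleting a positive crossing is a special case of a move of Hayden and Sabloff \cite{hs}. Capovilla-Searle, Hughes, and Weng \cite{chw} build possibly non-orientable fillings of Ng's fronts by pinching within each band, and refer to \cite{ls} for the criterion for orientable fillability.

Section~\ref{sec:plats} fixes notation, and Section~\ref{sec:filling} states the three general theorems on which the proof of Theorem~\ref{thm:main} depends. That proof occupies Section~\ref{sec:proof}, and the corollary is deduced in Section~\ref{sec:cor}.

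\section{Legendrian $4$-Plat Knots}
\label{sec:plats}

We refer to \cite{etnyre} for fronts and the Legendrian Reidemeister moves. Each strand of an oriented front is directed to the left or to the right. A crossing is positive exactly when its two strands have the same direction, and
\begin{equation} \label{eq:tb}
\tb = \#\{\text{positive crossings}\} - \#\{\text{negative crossings}\} - \#\{\text{right cusps}\}.
\end{equation}

A \dfn{Legendrian $4$-plat} has a front with two left and two right cusps, which we take in plat form. Thus its strands occupy four \dfn{levels}, numbered $1$ to $4$ from the top, and at each end cusps join level $1$ to level $2$ and level $3$ to level $4$. The crossings spell a word in $\sigma_1, \sigma_2, \sigma_3$, where $\sigma_i$ exchanges levels $i$ and $i+1$. We call $\sigma_2$ a \dfn{center} crossing, and $\sigma_1$ and $\sigma_3$ \dfn{side} crossings.

A side crossing at either end of the word involves the two branches of a cusp, so it is negative, and deleting it raises $\tb$ without changing the smooth knot type. Therefore:
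\begin{equation} \label{eq:kink}
\text{a front whose word begins or ends with a side crossing is not $\tb$-maximal.}
\end{equation}
Such a knot is neither sharp nor fillable. As in \cite{ls}, bands are defined, and Theorem~\ref{thm:main} is stated, for the remaining fronts.

A \dfn{band} is a maximal run of center crossings or of side crossings in the word. The first and last bands are center bands, and all other bands are called \dfn{internal}. The crossings of a band share a sign, which is the sign of the band. For a side band this holds because two of the four strands run each way, so that levels $1$ and $2$ have the same direction exactly when levels $3$ and $4$ do.

\section{Lagrangian Fillings}
\label{sec:filling}

A \dfn{filling} of $\leg$ is an embedded, exact, orientable Lagrangian surface in $(\rr \times \rr^3, d(e^t(dz-y\,dx)))$ that agrees outside a compact set with a half-cylinder $[T,\infty) \times \leg$.

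\subsection{Constructions}

To \dfn{pinch} an oriented front is to replace short segments of two adjacent, oppositely directed strands by a right cusp followed by a left cusp, ${\succ}\,{\prec}$. The new front inherits an orientation. The elementary Lagrangian cobordisms (traces of isotopies, $1$-handles, and $0$-handles) give the following.

\begin{thm}[\cite{bst, rizell, ehk}] \label{thm:construct}
If pinches and Legendrian isotopies turn an oriented front into a split union of standard two-cusped unknots, then the original Legendrian has a filling.
\end{thm}

\subsection{Obstructions}

\begin{thm}[Slice-Bennequin inequality \cite{rudolph}] \label{thm:sb}
If an oriented Legendrian link $\leg$ is the oriented boundary of a smooth, compact, connected surface $F \subset B^4$, then $\tb(\leg) \leq -\chi(F)$.
\end{thm}

Rudolph states the inequality for closed braids. The form above is the usual consequence: the transverse push-offs of $\leg$ have self-linking numbers $\tb \pm r$ and can be braided \cite{bennequin}. In particular, sharp knots are $\tb$-maximal.

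\begin{thm}[\cite{chantraine}] \label{thm:chantraine}
If a Legendrian knot $\leg$ has a filling of genus $g$, then $\tb(\leg) = 2g-1$ and $g = g_4(\leg)$.
\end{thm}

Theorems~\ref{thm:construct} and \ref{thm:chantraine} are also inputs to \cite{ls}, and the slice-Bennequin inequality already underlies Theorem~\ref{thm:chantraine}.

\section{Proof of the Main Theorem}
\label{sec:proof}

The implication $(1) \Rightarrow (2)$ is Theorem~\ref{thm:chantraine}. We prove $(2) \Rightarrow (3)$ in Sections~\ref{ssec:flype}--\ref{ssec:negative}, and $(3) \Rightarrow (1)$ in Section~\ref{ssec:construct}.

\subsection{Eliminating Lower Side Crossings}
\label{ssec:flype}

\begin{lem} \label{lem:flype}
Replacing every $\sigma_3$ by $\sigma_1$ in the word of a $4$-plat knot preserves the smooth knot type and the sign of each crossing.
\end{lem}

\begin{proof}
Draw the smooth diagram on a sphere, with the two ends of the plat at the poles and the levels along four equally spaced meridians. Levels $4$ and $1$ are now adjacent, so we read indices modulo $4$ and temporarily allow a letter $\sigma_4$.

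A flype at a crossing $\sigma_i$ turns over the tangle formed by everything after that crossing, and replaces the crossing by $\sigma_{i+2}$. The turn exchanges level $i$ with $i+1$ and level $i+2$ with $i+3$. It therefore preserves the pair of arcs closing the right end, and takes each later letter $\sigma_j$ to $\sigma_j$ or $\sigma_{j+2}$. Go through the word from left to right, flyping whenever the current letter is $\sigma_3$ or $\sigma_4$. No index changes parity, so in the end the side crossings are all $\sigma_1$ and the center crossings are all $\sigma_2$. Flypes preserve the knot type and the signs of crossings.
\end{proof}

By \eqref{eq:tb}, this replacement preserves $\tb$ as well as $g_4$, so it affects neither (2) nor (3). \emph{In the next two lemmas we may therefore assume that the word involves only $\sigma_1$ and $\sigma_2$.}

\subsection{Eliminating Internal Bands with One Crossing}
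\label{ssec:single}

\begin{lem} \label{lem:single}
In a sharp Legendrian $4$-plat knot, every internal band has at least two crossings.
\end{lem}

\begin{proof}
An internal band with one crossing, together with the letters on either side of it, spells $\Delta = \sigma_1\sigma_2\sigma_1 = \sigma_2\sigma_1\sigma_2$. This braid relation is a Legendrian Reidemeister III move, and it gives $\sigma_1\Delta = \Delta\sigma_2$ and $\sigma_2\Delta = \Delta\sigma_1$. A Legendrian isotopy thus carries $\Delta$ to the start of the word, where we write it as $\sigma_1\sigma_2\sigma_1$. By \eqref{eq:kink}, the knot is not sharp.
\end{proof}

\subsection{Eliminating Negative Bands with Three or More Crossings}
\label{ssec:negative}

\begin{lem} \label{lem:negative}
In a sharp Legendrian $4$-plat knot $\leg$, every negative band has at most two crossings.
\end{lem}

\begin{proof}
A negative band is a twist region $\sigma_i^k$ on two oppositely directed strands. Let $\leg'$ be the Legendrian link obtained by replacing the whole band by ${\succ}\,{\prec}$, keeping the orientation elsewhere. We have removed $k$ negative crossings and added one right cusp, so
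\[ \tb(\leg') = \tb(\leg) + k - 1. \]

Smoothly, $\leg'$ differs from $\leg$ by one oriented saddle move. Indeed, the oriented smoothing of the first crossing of the band joins its two left ends and joins its two right ends, after which the other $k-1$ crossings untwist by smooth Reidemeister I moves.

Since $\leg$ is sharp, it bounds a connected oriented surface $F \subset B^4$ with $-\chi(F) = \tb(\leg)$. Adding the saddle gives a connected oriented surface bounded by $\leg'$ with Euler characteristic $\chi(F)-1$. Theorem~\ref{thm:sb} now reads
\[ \tb(\leg) + k - 1 \leq \tb(\leg) + 1, \]
so $k \leq 2$.
\end{proof}

This proves $(2) \Rightarrow (3)$.

\subsection{Constructing Fillings}
\label{ssec:construct}

Let $\leg$ satisfy (3), with all three letters allowed again. A \dfn{junction} is a pair consisting of the last crossing of one band and the first crossing of the next. Internal bands have at least two crossings, so the junctions are disjoint. Call a crossing \dfn{free} if it belongs to no junction. We will remove the junctions by isotopies and the free crossings by pinches.

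\begin{lem} \label{lem:free}
Every free crossing of $\leg$ is positive.
\end{lem}

\begin{proof}
A negative internal band has exactly two crossings, and neither is free. So a negative free crossing would lie in an end band; by symmetry, suppose it lies in the first. Before that band, the directions of the four levels then alternate.

We claim that any band entered with alternating directions has exactly two crossings. It is negative, so it has at most two. If it is internal, it has at least two by (3). If it is the last band, a single $\sigma_2$ would give the same direction to both branches of a right cusp. If it is the first band and not the last, it contains a junction crossing as well as the free one. This proves the claim.

A band with two crossings permutes the levels trivially or by $(12)(34)$, so the directions still alternate after it. By induction, every band has two crossings and preserves the set of levels $\{1,2\}$. Both branches of the upper left cusp therefore end at the upper right cusp, which is impossible since $\leg$ is a knot.
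\end{proof}

For a word $v$, let $S(v)$ be its plat front, with stacked left cusps. Let $N(v)$ be the front with the same crossings and right cusps but with nested left cusps, joining level $1$ to $4$ and level $2$ to $3$.

\begin{lem} \label{lem:moves}
Let $s$ be $\sigma_1$ or $\sigma_3$.
\begin{enumerate}
\item[(a)] There are Legendrian isotopies $S(\sigma_2 s v) \simeq N(v)$ and $N(s \sigma_2 v) \simeq S(v)$.
\item[(b)] If the first crossing is positive, then a pinch and a Legendrian isotopy take $S(\sigma_2 v)$ to $S(v)$, and $N(sv)$ to $N(v)$.
\end{enumerate}
These moves do not change the orientations of the strands in $v$.
\end{lem}

\begin{figure}[ht]
\[
\text{(a)} \quad
\front{\capS\xmid{1}\xtop{2}} \simeq \front{\capN}
\qquad\qquad
\front{\capN\xtop{1}\xmid{2}} \simeq \front{\capS}
\]
\medskip
\[
\text{(b)} \quad
\front{\capS\xmid{1}} \xrightarrow{\text{ pinch }}
\front{\capS\xmid{1}\col{2}{1/1.5,2/1.5,3/3,4/4}\col{3}{3/3,4/4}\col{3.5}{1.5/1,1.5/2,3/3,4/4}}
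\simeq \front{\capS}
\]
\medskip
\[
\phantom{\text{(b)}} \quad
\front{\capN\xtop{1}} \xrightarrow{\text{ pinch }}
\front{\capN\xtop{1}\col{2}{1/1,2/2.5,3/2.5,4/4}\col{3}{1/1,4/4}\col{3.5}{1/1,2.5/2,2.5/3,4/4}}
\simeq \front{\capN}
\]
\caption{The moves of Lemma~\ref{lem:moves} at the left end of the front, for $s=\sigma_1$. For $s = \sigma_3$, reflect in a horizontal line.}
\label{fig:moves}
\end{figure}

\begin{proof}
See Figure~\ref{fig:moves}. In (a), the first two crossings are made by one strand passing both branches of a left cusp, and a Legendrian Reidemeister II move removes them.

In (b), consider the upper left cusp of $S(\sigma_2 v)$ or the inner left cusp of $N(sv)$. Its two levels have opposite directions. A positive crossing does not change the direction at any level, so we may pinch these two levels just after the first crossing. The old left cusp, the crossing, and the new right cusp then disappear by a Legendrian Reidemeister I move, and the new left cusp takes the place of the old one.
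\end{proof}

The word of $\leg$ is a concatenation of junctions and free crossings, and the latter are positive by Lemma~\ref{lem:free}. Remove these pieces from left to right, using (a) for each junction and (b) for each free crossing. The required move is always available, because the left cusps are stacked while we are in a center band and nested while we are in a side band: this is true at the start, and both the band and the arrangement of cusps change exactly at the junctions.

The last band is a center band, so we finish with the plat front of the empty word, which is a split union of two standard unknots. By Theorem~\ref{thm:construct}, $\leg$ is fillable. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Proof of Corollary~\ref{cor:pos}}
\label{sec:cor}

Here we quote two further results, neither of which was used above. Every positive knot type has a fillable representative \cite[Theorem 1.1]{hs}, and every alternating knot type with a fillable representative is positive \cite[Theorem 4.3]{cns}.

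Let $\leg$ be a Legendrian $4$-plat knot. Its knot type is trivial or $2$-bridge, hence alternating. If $\leg$ is fillable, then it is sharp, hence $\tb$-maximal, and its knot type is positive by the second result. Conversely, by the first result and Theorem~\ref{thm:chantraine}, a positive knot type has a sharp representative, so all of its $\tb$-maximal representatives are sharp. If $\leg$ is one of them, then it is fillable by \eqref{eq:kink} and Theorem~\ref{thm:main}. \qed

\end{document}
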